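\documentclass[aps,prx,onecolumn,notitlepage,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\RH}{R_{\rm HLO}}

\begin{document}

\title{Exact Jacobian rank and global reachability in heralded quantum linear optics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conditioning on photon counts allows a linear interferometer to prepare states that passive optics cannot. Francalanci \textit{et al.} recently quantified this gain through the Jacobian rank of the heralded state and made two conjectures: that the rank equals a parameter count, and that maximal rank makes every state approximately reachable. The first was proved only for at most one heralding photon and many vacuum modes. In this work, we prove it for any number of heralding photons collected by one detector, when the output has $n\ge4$ photons in $m\ge\max(n^2,20)$ modes. We also prove it for every heralding pattern when the input photons do not outnumber the output modes, and for up to order $m^{\lfloor (n-1)/2\rfloor}$ photons collected by separate detectors. In the dilute regime, we find that single-detector heralding needs exactly $\lceil D/m\rceil$ input photons to prepare almost every state of the $D$-dimensional output space, a factor $n$ below the previous guarantee. We then settle the second conjecture. It holds when enough vacuum modes are supplied, and it fails in general, already for four photons in a four-mode interferometer. A new necessary condition for global reachability, invisible to the Jacobian, gives counterexamples for every $n\ge3$.
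\end{abstract}

\maketitle

\section*{Introduction}

Photon counting on auxiliary modes supplies the nonlinearity that linear optics lacks. It underlies linear-optical quantum computing~\cite{Knill2001,Kok2007} and the heralded generation of entanglement~\cite{Forbes2025}. A basic question about heralded linear optics (HLO) is how many photons and modes are needed before all $n$-photon states of $m$ modes become accessible.

For a given target, feasibility is a system of polynomial equations~\cite{VanMeter2007}, whose insolubility can be certified algebraically~\cite{Singh2026}. Two-photon targets are described by symmetric matrices, and their resource requirements and success probabilities are well understood~\cite{deGliniasty2024,TwoPhoton2026}. For more photons, Aralov \textit{et al.}~\cite{Aralov2026} showed that one photon-counting detector suffices. They related the number of input photons to the least $N$ for which the target is an elementary symmetric polynomial of $N$ linear forms, a complexity measure introduced by Shpilka~\cite{Shpilka2002}. Their construction uses $n$ times the Waring rank of the target. For a generic state of an output space of dimension $D$ this is $n\lceil D/m\rceil$ photons, apart from a few exceptional formats.

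A target-independent approach was developed by Francalanci \textit{et al.}~\cite{Francalanci2026}, following work on passive orbits~\cite{Mamon2025}. They bounded the generic Jacobian rank of the heralded state by a parameter count. They proved equality for at most one heralding photon and sufficiently many vacuum modes, and conjectured it much more widely on numerical evidence. They further conjectured that maximal rank implies a dense set of reachable states. Their resource thresholds depend on both conjectures.

Here we prove the first conjecture in several regimes with unboundedly many heralding photons, and we settle the second. Our contributions are as follows. First, we show that the unitarity constraints can be separated from the rank of a complex polynomial map. Second, we compute this rank for a single detector and every number of input photons when $m\ge n^2$, and we obtain the exact photon threshold $\lceil D/m\rceil$. Then, we establish the rank formula for arbitrary and for collision-free heralding patterns in explicit ranges. Finally, we show that maximal rank gives global reachability if enough vacuum modes are present, and we identify an obstruction that arises when they are not. The first conjecture remains open outside the ranges stated below.

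Section~\ref{sec:background} fixes the notation and recalls the two conjectures. Section~\ref{sec:results} contains the results on the rank, and Section~\ref{sec:global} those on global reachability. Complete proofs are collected in the appendices.

\section{Background}\label{sec:background}

\subsection{Heralded linear optics}

We use the setting of Ref.~\cite{Francalanci2026}, writing $N$ for its $n'$ and $\kappa$ for its $k_{\rm occ}$. The input $\ket{1^{\otimes N}0^{\otimes(m'-N)}}$ passes through an interferometer $U'\in\mathcal U(m')$. Then $k=m'-m$ modes are projected onto a Fock state $\ket{\bm h}$, which has $r_1,\dots,r_\kappa\ge1$ photons in $\kappa$ of these modes and vacuum in the others. With $r=\sum_jr_j$, the $m$ data modes are left with $n=N-r$ photons.

Let $\mathcal P_d$ be the space of homogeneous polynomials of degree $d$ in $x_1,\dots,x_m$. Replacing $x_t$ by $a_t^\dagger$ identifies $\mathcal P_n$ with the output Fock space, of dimension
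\begin{equation}
D=\binom{m+n-1}{n}.
\end{equation}
Let $V=(A\,|\,H)$ be the block of $U'$ that connects the occupied inputs to the data modes and to the occupied heralding modes. It has $N$ rows and $q=m+\kappa$ columns. Up to a constant, the unnormalized heralded state is
\begin{equation}\label{eq:phi}
\phi_V=[y_1^{r_1}\cdots y_\kappa^{r_\kappa}]\prod_{i=1}^NL_i,
\qquad
L_i=\sum_{t=1}^mA_{it}x_t+\sum_{j=1}^\kappa H_{ij}y_j,
\end{equation}
where the brackets extract a coefficient. A matrix $V$ is such a block if and only if
\begin{equation}\label{eq:embed}
\mathbb I-VV^\dagger\ge0\quad\text{and}\quad\operatorname{rank}(\mathbb I-VV^\dagger)\le m'-q,
\end{equation}
as recalled in Appendix~C of Ref.~\cite{Francalanci2026}.

The normalized state lies on the sphere $S^{2D-1}$. Its real Jacobian with respect to $U'$ has the same rank $\RH$ for almost every $U'$. A configuration is \emph{fully locally controllable} if $\RH=2D-1$. A state is \emph{reachable} if some $U'$ heralds it with nonzero probability.

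\subsection{The parameter count and the two conjectures}

Rescaling a row of $V$ or a column of $H$ only rescales $\phi_V$. There are $P=N+\kappa$ such rescalings, so the number of complex parameters that can affect $\phi_V$ is
\begin{equation}
\rho_0=Nq-P+1=Nm+(N-1)(\kappa-1).
\end{equation}
Unitarity enters through
\begin{equation}
\Omega=N+q-m',\qquad
\Delta=\begin{cases}0,&\Omega\le0,\\ \max(0,\Omega^2-P),&\Omega>0.\end{cases}
\end{equation}
Note that $\Omega\le\min(N,q)$, and that each added vacuum mode lowers $\Omega$ by one. In this notation, Theorem~1 of Ref.~\cite{Francalanci2026} states that $\RH\le\min(2D-1,\,2\rho_0-1-\Delta)$. The two conjectures read as follows.

\begin{conjecture}[Generic rank~\cite{Francalanci2026}]\label{conj:rank}
Let $n\le m$, and let $n\ge3$ or $r=0$. Then
\begin{equation}\label{eq:formula}
\RH=\min(2D-1,\;2\rho_0-1-\Delta).
\end{equation}
\end{conjecture}

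\begin{conjecture}[Global reachability~\cite{Francalanci2026}]\label{conj:global}
If $\RH=2D-1$, the reachable states are dense in $S^{2D-1}$.
\end{conjecture}

Reference~\cite{Francalanci2026} proves Eq.~\eqref{eq:formula} for $r\le1$, $N\le m$ and $\Omega\le0$.

\subsection{The Alexander--Hirschowitz theorem}

For complex parameters, ``generic'' means outside a proper algebraic subset. We use standard facts on dimension from Ref.~\cite{Harris1992}, together with the following result~\cite{AH1995,BO2008}. Let $d\ge3$, and let $v_1,\dots,v_s$ be generic linear forms in $m$ variables. Then
\begin{equation}\label{eq:AH}
\dim\sum_{i=1}^sv_i^{d-1}\mathcal P_1=\min(sm,\dim\mathcal P_d),
\end{equation}
except for $(d,m,s)=(3,5,7)$, $(4,3,5)$, $(4,4,9)$ and $(4,5,14)$, where the dimension is $\dim\mathcal P_d-1$. In particular, there is no exception for $m\ge6$.

\section{Results}\label{sec:results}

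Section~\ref{sec:reduction} reduces the computation of $\RH$ to a problem without unitarity constraints. Section~\ref{sec:single} solves this problem for a single detector in the dilute regime, and Section~\ref{sec:minimal} derives the photon threshold. Section~\ref{sec:patterns} treats several detectors.

\subsection{Reduction to a complex rank}\label{sec:reduction}

Let $\rho$ be the generic rank of the polynomial map $V\mapsto\phi_V$ on all of $\C^{N\times q}$. It equals the dimension of the closure of the image, does not depend on $m'$, and satisfies $\rho\le\min(\rho_0,D)$.

\begin{proposition}[Real and complex rank]\label{prop:reduction}
Every configuration satisfies $\RH\le2\rho-1$. Moreover:
\begin{itemize}
\item[(a)] if $\rho=\rho_0$, then $\RH=2\rho_0-1-\Delta$;
\item[(b)] if $\Delta=0$, then $\RH=2\rho-1$.
\end{itemize}
In particular, Eq.~\eqref{eq:formula} holds if $\rho=\rho_0$, and also if $\rho=D$ and $\Delta=0$.
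\end{proposition}

The proof, given in Appendix~\ref{app:reduction}, shows that the count of unitarity constraints in Ref.~\cite{Francalanci2026} is exact. For $r=0$ the state is a product of $n$ linear forms, and unique factorization gives $\rho=n(m-1)+1=\rho_0$. The case $r=0$ of Conjecture~\ref{conj:rank} therefore holds for every $\Omega$. From now on, $r\ge1$ unless stated otherwise.

\subsection{Exact rank for a single detector}\label{sec:single}

By \emph{single-detector heralding} we mean $\kappa=1$: one detector registers all $r$ photons, and the other measured modes are found empty. Then $\rho_0=Nm$. After rescaling the rows so that $H_{i1}=1$, Eq.~\eqref{eq:phi} becomes
\begin{equation}\label{eq:esp}
\phi=e_n(\ell_1,\dots,\ell_N),
\end{equation}
where $e_n$ is the elementary symmetric polynomial and the $\ell_i\in\mathcal P_1$ are arbitrary~\cite{Aralov2026}.

\begin{theorem}[Single-detector rank]\label{thm:single}
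Let $\kappa=1$, $n\ge3$ and $m\ge n^2$. For every $N>n$,
\begin{equation}
\rho=\min(Nm,D).
\end{equation}
Hence Eq.~\eqref{eq:formula} holds whenever $Nm\le D$ or $\Delta=0$. If also $n\ge4$ and $m\ge20$, it holds for every $N$ and every $m'$.
\end{theorem}

The proof is given in Appendix~\ref{app:single} and rests on two ideas.

For large $N$, we compare Eq.~\eqref{eq:esp} with a sum of powers. Write $p_j=\sum_i\ell_i^j$. At a point where $p_1=\dots=p_{n-2}=0$, the differential of $e_n$ has image $\sum_i\ell_i^{n-1}\mathcal P_1$, which is the space in Eq.~\eqref{eq:AH}. This space does not change when the $\ell_i$ are rescaled. We show that generic forms can be rescaled so that these power sums vanish, as soon as the forms outnumber the equations.

For small $N$, we evaluate the Jacobian at a point where $n$ photons each have a data mode of their own. These modes record all of $e_1,\dots,e_n$ of the remaining forms, and the rank can again be read from Eq.~\eqref{eq:AH}. For $m\ge n^2$, the two arguments together cover every $N$.

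Some hypothesis on $m$ is necessary. Reference~\cite{Francalanci2026} observed numerically an unexplained rank of $27$, instead of $29$, for $(n,m,N)=(4,3,5)$. The forms $e_4(\ell_1,\dots,\ell_5)$ in three variables are the classical L\"uroth quartics, which fill only a hypersurface~\cite{OS2010}. Thus $\rho=14$, and Proposition~\ref{prop:reduction}(b) gives $\RH=27$ whenever $\Delta=0$.

\subsection{Minimal number of photons}\label{sec:minimal}

Let $N^*(m,n)$ be the least $N$ for which single-detector heralding is fully locally controllable for some $m'$. By Proposition~\ref{prop:reduction}, it is the least $N$ with $\rho=D$.

\begin{theorem}[Photon threshold for a single detector]\label{thm:threshold}
Let $n\ge3$. If $m\ge\max\{(n-1)^2,6\}$, then
\begin{equation}
N^*(m,n)=\lceil D/m\rceil .
\end{equation}
For every $m\ge3$,
\begin{equation}\label{eq:bracket}
\frac Dm\le N^*(m,n)\le\frac D{m-1}+m+3n .
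\end{equation}
\end{theorem}

The proof is given in Appendix~\ref{app:threshold}. Equation~\eqref{eq:bracket} shows that $D/m$ is accurate to a relative error $O(1/m)$ even outside the dilute regime. In Section~\ref{sec:global} we show that $N^*$ is also the exact cost of preparing a generic state. Table~\ref{tab:photons} compares it with the construction of Ref.~\cite{Aralov2026}.

\begin{table}[t]
\centering
\begin{tabular}{cccc}
\hline\hline
$(m,n)$ & $D$ & Ref.~\cite{Aralov2026} & $N^*(m,n)$\\
\hline
$(6,3)$ & $56$ & $30$ & $10$\\
$(7,3)$ & $84$ & $36$ & $12$\\
$(9,4)$ & $495$ & $220$ & $55$\\
$(16,5)$ & $15504$ & $4845$ & $969$\\
\hline\hline
\end{tabular}
\caption{Input photons for a generic target with single-detector heralding. The third column is the Waring-based guarantee $n\lceil D/m\rceil$. The last column is the optimum given by Theorem~\ref{thm:threshold}.}
\label{tab:photons}
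\end{table}

\subsection{Exact rank for several detectors}\label{sec:patterns}

With several occupied detectors, the entries of $H$ contribute $(N-1)(\kappa-1)$ further parameters. The next theorem shows that they are all effective in two ranges, and it gives a third range in which the rank is maximal.

\begin{theorem}[General heralding patterns]\label{thm:patterns}
Equation~\eqref{eq:formula} holds in each of the following cases.
\begin{itemize}
\item[(a)] $n\ge3$ and $N\le m$, for every pattern and every $m'$.
\item[(b)] $n\ge5$, $m\ge n+2$ and $r_1=\dots=r_\kappa=1$, for every $m'$, provided that
\begin{equation}\label{eq:range}
r\le\binom{\mu+d-1}{d},\qquad \mu=\Big\lfloor\frac{m-n}2\Big\rfloor,\quad d=\Big\lfloor\frac{n-1}2\Big\rfloor .
\end{equation}
\item[(c)] $n\ge3$, $m\ge\max\{(n-1)^2,6\}$, $N\ge D/m$ and $\Delta=0$, for every pattern.
\end{itemize}
\end{theorem}

The proof is given in Appendix~\ref{app:patterns}. For collision-free patterns with $N\le m$ and $\Omega\le0$, Theorem~2 of Ref.~\cite{Francalanci2026} gives $\RH\ge2mN-1$. Part (a) replaces this by the exact value $2mN-1+2(N-1)(r-1)$ and removes the restrictions on the pattern and on $\Omega$. Part (b) reaches $r$ of order $m^{\lfloor(n-1)/2\rfloor}$ at fixed $n$. For comparison, $\rho_0$ itself exceeds $D$ once $r$ is of order $m^{n/2}$.

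\section{Global Reachability}\label{sec:global}

We now turn to Conjecture~\ref{conj:global}. Its validity depends on the number of vacuum modes.

\begin{theorem}[Reachability with enough vacuum modes]\label{thm:positive}
Let $r\ge0$, $\Omega\le1$ and $\RH=2D-1$. Then every state outside a proper algebraic subset of the output space is exactly reachable. In particular, Conjecture~\ref{conj:global} holds for $\Omega\le1$.
\end{theorem}

For $\Omega\le1$, every nonzero $V$ satisfies Eq.~\eqref{eq:embed} after division by its norm, as in the dilation argument of Ref.~\cite{VanMeter2007}. The reachable set is then the image of a complex polynomial map, for which full rank implies density. Together with Theorem~\ref{thm:threshold}, this gives the following.

\begin{corollary}[Cost of single-detector state preparation]\label{cor:cost}
Let $\kappa=1$, $n\ge3$ and $m\ge\max\{(n-1)^2,6\}$. With $N=\lceil D/m\rceil$ photons and $m'=N+m$ modes, almost every state is exactly reachable. With fewer photons, the reachable set has measure zero and is nowhere dense, for any $m'$. With $N=2\lceil D/m\rceil$ and $m'=N+m$, every state is exactly reachable.
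\end{corollary}

The corresponding guarantees in Ref.~\cite{Aralov2026} are $n\lceil D/m\rceil$ and $2n\lceil D/m\rceil$ photons.

The conjecture already fails for $\Omega=2$. Send $n\ge4$ photons into an $n$-mode interferometer, and herald the vacuum in all but $m=2$ modes. Here $\rho=D$, because every binary form is a product of linear forms. Also $\Omega^2=4\le P$, so $\RH=2D-1$ by Proposition~\ref{prop:reduction}(b). However, $V$ consists of two full columns of $U'$, so $V^\dagger V=\mathbb I$. If $\vec s_i$ is the Bloch vector of the $i$th row $V_i$, this implies
\begin{equation}
\sum_{i=1}^n\|V_i\|^2\,\vec s_i=0 .
\end{equation}
The $\vec s_i$ are the Majorana stars of the output state~\cite{Majorana1932}. No state whose stars lie in an open hemisphere is therefore reachable, and these states form a nonempty open set.

This example is an instance of a general obstruction.

\begin{theorem}[Obstruction to global reachability]\label{thm:obstruction}
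Let $r\ge0$, and suppose that the data modes outnumber the vacuum inputs by $\nu=m-(m'-N)\ge2$. If the reachable states are dense, then
\begin{equation}\label{eq:obstruction}
\rho_0\ge D+\binom\nu2 .
\end{equation}
If this inequality fails, open sets of unreachable states come arbitrarily close to $\ket{n,0,\dots,0}$.
\end{theorem}

The proofs of this section are given in Appendix~\ref{app:global}. The idea behind Theorem~\ref{thm:obstruction} is to distort a generic target by attenuating the data modes by widely different amounts. Unitarity keeps $\nu$ singular values of $A$ equal to one. When the distortion is undone, $\nu$ rows of $A$ are thus forced to align with a fixed flag of subspaces, which costs $\binom\nu2$ complex parameters. The Jacobian at a generic point does not register this cost.

\begin{corollary}[Counterexamples at the photon threshold]\label{cor:counter}
Let $\kappa=1$, $n\ge3$ and $m\ge\max\{(n-1)^2,24\}$. Take $N=\lceil D/m\rceil$ and $m'=N+m-1-\lceil\sqrt{2m}\,\rceil$. Then $\RH=2D-1$, but the reachable states are not dense.
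\end{corollary}

Smaller examples with $3\le n\le m$ also exist. For $(m,n)=(7,3)$ and $N=12$ we have $\rho=\rho_0=D=84$. With $m'=17$, we have $\Omega=3$, $\Delta=0$ and $\nu=2$, so the rank is maximal while Eq.~\eqref{eq:obstruction} fails. With $m'=19$ the rank is unchanged, and almost every state is reachable.

\section{Conclusion}

We have proved the rank formula of Ref.~\cite{Francalanci2026} for single-detector heralding in the dilute regime, and for several detectors in ranges that grow with the number of modes. This determines the exact photon cost of generic state preparation with one detector in that regime. We have also shown that full local controllability implies global reachability for $\Omega\le1$, and that this implication can fail from $\Omega=2$ onwards. Vacuum modes can thus be essential even when they leave the Jacobian rank unchanged.

Conjecture~\ref{conj:rank} is not proved in full. For one detector, our results do not cover all $N$ when $m<n^2$. They also leave out the case $Nm>D$ with $\Delta>0$, which for $m\ge n^2$ occurs only if $n=3$, or if $n=4$ and $m<20$. For several detectors, a gap remains between the ranges of Theorem~\ref{thm:patterns}, and the parameter count allows thresholds below $D/m$. Finally, we have required only that the heralding probability be nonzero. Its size near the threshold is a natural next question.

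\appendix

\section{Proof of Proposition~\ref{prop:reduction}}\label{app:reduction}

Fix $U'$ with block $V$. Let $\mathcal T\subset\C^{N\times q}$ be the real space of the corresponding blocks of $GU'$, with $G$ anti-Hermitian. Let $\mathcal G$ be the complex span of the $P$ infinitesimal rescalings, each obtained by keeping one row of $V$, or one column of $H$, and erasing all other entries. Then $d\phi(\mathcal G)=\C\phi$. If $V$ has no zero entry, $\dim_\C\mathcal G=P$.

\begin{lemma}\label{lem:codim}
For almost every $U'$, the real codimension of $\mathcal T+\mathcal G$ is $\Delta$.
\end{lemma}

\begin{proof}
Use the inner product $\operatorname{Re}\operatorname{tr}(Y^\dagger Y')$, and let $C$ be the $N\times(m'-q)$ block that completes the rows of $V$ in $U'$. A matrix $Y$, padded with zeros, is orthogonal to $\mathcal T$ exactly when $YU'^\dagger$ is Hermitian. Hence
\begin{equation}
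\mathcal T^\perp=\{KV:\ K=K^\dagger\in\C^{N\times N},\ KC=0\}.
\end{equation}
If $\Omega\le0$, then $C$ has rank $N$ for almost every $U'$, and $\mathcal T^\perp=0$.

Let $\Omega\ge1$. Let the columns of $X$ be an orthonormal basis of $\ker C^\dagger=\ker(\mathbb I-VV^\dagger)$, which has dimension at least $\Omega$. Then $W=V^\dagger X$ is an isometry, and $\mathcal T^\perp$ consists of the matrices $Y=XSW^\dagger$ with $S$ Hermitian. Since $VY^\dagger=XSX^\dagger$ and $Y^\dagger V=WSW^\dagger$, orthogonality to $\mathcal G$ means
\begin{equation}\label{eq:diag}
(XSX^\dagger)_{ii}=0\ \text{ for all }i,\qquad (WSW^\dagger)_{jj}=0\ \text{ for all heralding indices }j.
\end{equation}
These are $P$ real conditions on $S$, so the codimension is at least $\Delta$.

The dimension of $\mathcal T+\mathcal G$ is the rank of a real-analytic matrix on the connected group $\mathcal U(m')$. It therefore suffices to attain $\Delta$ at one point. For any isometries $X$ and $W$ with $\Omega$ columns, $V=XW^\dagger$ satisfies Eq.~\eqref{eq:embed} and gives back this $X$ and $W$. Place the standard basis of $\C^\Omega$ in $\Omega$ rows of $X$. Place the Fourier basis in $\Omega$ rows of $W$, at least one of them with a data index.

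The standard projectors and any $\Omega-1$ Fourier projectors are linearly independent, because a matrix that is both diagonal and circulant is scalar. The conditions~\eqref{eq:diag} coming from these rows are thus independent. Fill the other rows with generic vectors multiplied by $\epsilon$, and restore the isometries by right multiplication with matrices $\mathbb I+O(\epsilon^2)$. Rank-one projectors span the Hermitian matrices, so each further condition is independent of the earlier ones until there are $\Omega^2$ of them. For small $\epsilon$, the system~\eqref{eq:diag} has rank $\min(P,\Omega^2)$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
A nonzero polynomial in the entries of $V$ cannot vanish on $\mathcal U(m')$, which is Zariski dense in the complex matrices. Hence, for almost every $U'$, we have $\phi\ne0$, $\dim_\C\mathcal G=P$ and $\operatorname{rank}_\C d\phi=\rho$. Normalization removes the direction $\mathbb R\phi$. The generator $G=i\mathbb I$ shows that $i\phi\in d\phi(\mathcal T)$. Therefore
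\begin{equation}
\RH=\dim_{\mathbb R}\big(d\phi(\mathcal T)+\mathbb R\phi\big)-1=\dim_{\mathbb R}d\phi(\mathcal T+\mathcal G)-1 .
\end{equation}
This gives $\RH\le2\rho-1$, and part (b) follows from Lemma~\ref{lem:codim}.

If $\rho=\rho_0$, then $\ker d\phi$ has complex dimension $P-1$. So does its intersection with $\mathcal G$, and hence $\ker d\phi\subset\mathcal G$. It follows that $\dim_{\mathbb R}d\phi(\mathcal T+\mathcal G)=2Nq-\Delta-2(P-1)=2\rho_0-\Delta$, which is part (a).
\end{proof}

\section{The Jacobian at a reference point}\label{app:reference}

As in Ref.~\cite{Francalanci2026}, we bound the generic rank from below by the rank at a chosen point. Let $m>n\ge3$, and let $Z$ be the space of linear forms in $x_{n+1},\dots,x_m$. Label $n$ rows by $s=1,\dots,n$. Divide the other $r$ rows, labeled by $a$, into groups $\mathcal B_j$ of sizes $r_j$, and write $j(a)$ for the group of $a$. Our reference point is
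\begin{equation}\label{eq:ref}
L_s=x_s+\sum_jH_{sj}y_j,\qquad L_a=y_{j(a)}+z_a,\qquad z_a\in Z .
\end{equation}
Here $\phi\neq0$, since the coefficient of $x_1\cdots x_n$ is one. After subtracting row rescalings, any variation takes the form
\begin{equation}
\delta L_s=\sum_{t\le n,\,t\ne s}\alpha_{st}x_t+v_s+\sum_j\beta_{sj}y_j,\qquad
\delta L_a=\sum_{t\le n}\alpha_{at}x_t+w_a+\sum_{j\ne j(a)}M_{aj}y_j,
\end{equation}
with $v_s,w_a\in Z$.

We keep track of the rows $s$ by the standard device of commuting variables $\eta_1,\dots,\eta_n$ with $\eta_s^2=0$. Put $\theta_j=\sum_sH_{sj}\eta_s$ and $\tau_j=\sum_s\beta_{sj}\eta_s$, and define
\begin{equation}
E_j=\sum_{i\ge0}\frac{\theta_j^i}{i!}\,e_i\big((z_a)_{a\in\mathcal B_j}\big),\qquad
\xi_a=\frac1{E_{j(a)}}\frac{\partial E_{j(a)}}{\partial z_a},\qquad
\chi_j=\frac1{E_j}\frac{\partial E_j}{\partial\theta_j}.
\end{equation}
The derivatives are formal, and $E_j$ is invertible because $\theta_j$ is nilpotent. Below, ``degree'' refers to the variables $x_{n+1},\dots,x_m$.

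\begin{lemma}\label{lem:ref}
Suppose that $\delta\phi\in\C\phi$ at the point~\eqref{eq:ref}. Then, for each $t\le n$,
\begin{equation}\label{eq:A}
\sum_{s\ne t}\alpha_{st}\eta_s+\sum_a\alpha_{at}\xi_a\equiv0\pmod{\eta_t}.
\end{equation}
If all the $\alpha$ vanish, then also
\begin{equation}\label{eq:B}
\sum_s\eta_sv_s+\sum_aw_a\xi_a+\sum_j\tau_j\chi_j+\sum_a\sum_{j\ne j(a)}M_{aj}\,\xi_a\chi_j=0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\prod_sL_s=[\eta_1\cdots\eta_n]\,e^{\sum_s\eta_sx_s}\prod_je^{\theta_jy_j}$, and
\begin{equation}\label{eq:group}
[y_j^{r_j}]\;e^{\theta_jy_j}\prod_{a\in\mathcal B_j}(y_j+z_a)=E_j .
\end{equation}
Thus $\phi=\langle\Psi\rangle$, where $\Psi=\prod_jE_j$ and
\begin{equation}
\langle Y\rangle=[\eta_1\cdots\eta_n]\,e^{\sum_s\eta_sx_s}Y=\sum_{S\subset\{1,\dots,n\}}\Big(\prod_{s\notin S}x_s\Big)[\eta^S]Y .
\end{equation}
Deleting the factor $y_j+z_a$ in Eq.~\eqref{eq:group} replaces $E_j$ by $E_j\xi_a$. Inserting a factor $y_j$ replaces it by $E_j\chi_j$. Consequently
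\begin{equation}
\delta\phi=\Big\langle\Psi\Big(\Xi+\sum_tx_t\Xi_t\Big)\Big\rangle,
\end{equation}
where $\Xi_t$ and $\Xi$ are the left-hand sides of Eqs.~\eqref{eq:A} and~\eqref{eq:B}.

The polynomial $\phi$ contains no $x_t^2$. The coefficient of $x_t^2$ in $\delta\phi$ thus vanishes, which means that $[\eta^S]\Psi\Xi_t=0$ for all $S$ not containing $t$. Since $\Psi$ is invertible, Eq.~\eqref{eq:A} follows. If $\alpha=0$ and $\delta\phi=c\phi$, then $\langle\Psi(\Xi-c)\rangle=0$, and so $\Xi=c$. Every term of $\Xi$ contains some $\eta_s$, so $c=0$.
\end{proof}

We call \emph{trivial} the solutions with $\alpha=M=v=0$, $w_a=\lambda_{j(a)}z_a$ and $\tau_j=-\lambda_j\theta_j$. They lie in $\mathcal G$: they rescale the rows of $\mathcal B_j$ and, inversely, the column $j$ of $H$. If all solutions are trivial, the preimage of $\C\phi$ under $d\phi$ is $\mathcal G$, of dimension at most $P$. The rank at this point is then at least $Nq-P+1$, and $\rho=\rho_0$.

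We will also use the following elementary fact.
\begin{itemize}
\item[(S)] If $1\le j<l$ and every sum of $j$ of the numbers $c_1,\dots,c_l$ vanishes, then all $c_i$ vanish.
\end{itemize}
Indeed, comparing sums that differ in one term shows that the $c_i$ are equal. As a consequence, let $\theta$ and $\tau$ be linear in the $\eta_s$, with all coefficients of $\theta$ nonzero. Then $\tau\theta^{j-1}=0$ with $j<n$ implies $\tau=0$.

\section{Proof of Theorem~\ref{thm:single}}\label{app:single}

Throughout this appendix $\kappa=1$ and $n\ge3$, so $\rho$ is the generic rank of the map~\eqref{eq:esp}. We write $D(m)$ for $D$ and set $C(m)=\binom{m+n-2}{n-2}$. Direct computation gives
\begin{equation}\label{eq:ratios}
\frac{D(m)}m=\frac{m+n-1}{n(n-1)}\,C(m),\qquad C(m+1)=\frac{m+n-1}{m+1}\,C(m).
\end{equation}
In particular, $C(m)\le D(m)/m$ for $m\ge(n-1)^2$.

\subsection{Many photons}

\begin{lemma}[Rescaling]\label{lem:rescale}
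Let $d\ge1$, $c=\binom{m+d}{d}-1$ and $N>c$. For generic $v_1,\dots,v_N\in\mathcal P_1$, there are nonzero numbers $t_1,\dots,t_N$ such that
\begin{equation}\label{eq:neutral}
\sum_i(t_iv_i)^j=0,\qquad j=1,\dots,d .
\end{equation}
\end{lemma}

\begin{proof}
Equation~\eqref{eq:neutral} consists of $c$ homogeneous equations in $t$. We first construct $c$ forms for which its only solution is $t=0$. We argue by induction on $m$, the case $m=0$ being empty.

Take the $\binom{m-1+d}{d}-1$ forms in $x_1,\dots,x_{m-1}$ given by induction. For each $u\in\mathbb Z_{\ge0}^{m-1}$ with $|u|=\sum_su_s<d$, add $d-|u|$ copies of the form $x_m+\sum_su_sx_s$. This adds $\binom{m+d-1}{d-1}$ forms, for a total of $c$. The monomials divisible by $x_m$ in Eq.~\eqref{eq:neutral} involve only the new forms. If $u^{(i)}$ labels the $i$th new form, they give
\begin{equation}
\sum_it_i^j\,Q(u^{(i)})=0\qquad\text{for every polynomial $Q$ of degree less than $j$}.
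\end{equation}
For $\gamma\in\mathbb Z_{\ge0}^{m-1}$ with $|\gamma|<d$, take $Q(u)=\prod_s\binom{u_s}{\gamma_s}$. It has degree $|\gamma|$, equals one at $\gamma$, and vanishes at every other label with $|u|\le|\gamma|$.

We now use descending induction on $|\gamma|$. If the unknowns with $|u|>|\gamma|$ vanish, the $d-|\gamma|$ unknowns labeled by $\gamma$ satisfy $\sum_it_i^j=0$ for $j=|\gamma|+1,\dots,d$. Suppose that they take $l\ge1$ distinct nonzero values. The first $l$ equations then form an invertible Vandermonde system for the multiplicities of these values, which is impossible. So all the new unknowns vanish, and the old ones vanish by the induction on $m$.

Having only the zero solution is a Zariski-open condition on the forms. For generic $v_1,\dots,v_N$, Eq.~\eqref{eq:neutral} therefore has no nonzero solution supported on at most $c$ indices. Each irreducible component of the solution set is a cone of dimension at least $N-c$. If a component lay in a coordinate hyperplane, cutting it with $N-c-1$ further coordinate hyperplanes would leave a nonzero solution supported on at most $c$ indices. Hence a generic point of any component has all $t_i\ne0$.
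\end{proof}

\begin{lemma}\label{lem:many}
If $m\ge6$ and $N\ge C(m)$, then $\rho=\min(Nm,D)$.
\end{lemma}

\begin{proof}
Consider a point where $p_1=\dots=p_{n-2}=0$. Newton's identities give $e_1=\dots=e_{n-2}=0$ and $e_{n-1}=(-1)^np_{n-1}/(n-1)$. Therefore
\begin{equation}\label{eq:partial}
\frac{\partial e_n}{\partial\ell_i}=\sum_{j=0}^{n-1}(-\ell_i)^je_{n-1-j}
=(-1)^{n-1}\Big(\ell_i^{n-1}-\frac1{n-1}\sum_{l=1}^N\ell_l^{n-1}\Big).
\end{equation}
This linear transformation of the $\ell_i^{n-1}$ is invertible because $N\ne n-1$. The image of the differential is thus $\sum_i\ell_i^{n-1}\mathcal P_1$. Lemma~\ref{lem:rescale} with $d=n-2$ provides such a point with $\ell_i=t_iv_i$, where the $v_i$ are generic and $t_i\ne0$. By Eq.~\eqref{eq:AH}, the rank there is $\min(Nm,D)$, which is the largest possible value.
\end{proof}

\subsection{Few photons}

\begin{lemma}\label{lem:few}
If $m\ge n^2$ and $1\le r<C(m-n)$, then $\rho=Nm$.
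\end{lemma}

\begin{proof}
Use the point~\eqref{eq:ref} with $\theta=\sum_s\eta_s$ and generic $z_a$, and drop the index $j$. The vectors $(z,z^2,\dots,z^{n-2})$, $z\in Z$, span a space of dimension $C(m-n)-1$. So they are linearly independent for $z=z_1,\dots,z_r$. Moreover, the spaces $z_a^{n-1}Z$ are in direct sum. This follows from Eqs.~\eqref{eq:AH} and~\eqref{eq:ratios}, since $m-n\ge\max\{(n-1)^2,6\}$.

Write $e_i=e_i(z_1,\dots,z_r)$ and $\partial_a=\partial/\partial z_a$. We need the following implication, for arbitrary $u_a$ with sum $u$:
\begin{equation}\label{eq:implication}
\sum_au_a\,\partial_ae_{i+1}=(i+1)\,u\,e_i\quad(0\le i\le l)
\quad\Longrightarrow\quad
\sum_a(u_a+u)z_a^i=0\quad(1\le i\le l).
\end{equation}
To prove it, let $\Phi=\prod_a(1+z_a)$. Then $\sum_i\partial_ae_{i+1}=\Phi/(1+z_a)$ and $\sum_i(i+1)e_i=\Phi\,[1+\sum_az_a/(1+z_a)]$. Divide by $\Phi$ and compare the terms of order $i$ in the $z_a$.

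Multiply Eq.~\eqref{eq:A} by $E$, and put $u=\sum_a\alpha_{at}$. The part of degree zero gives $\sum_{s\ne t}\alpha_{st}\eta_s\equiv-u\theta$. For $i\le n-2$ we have $\theta^{i+1}\not\equiv0\pmod{\eta_t}$. The part of degree $i$ is then the hypothesis of Eq.~\eqref{eq:implication} with $u_a=\alpha_{at}$. By linear independence, $\alpha_{at}=-u$ for every $a$. Summing over $a$ gives $u=-ru$, so $u=0$ and all the $\alpha$ vanish.

Now multiply Eq.~\eqref{eq:B} by $E$, and put $u=\sum_aw_a$. The part of degree one gives $\sum_s\eta_sv_s=-\theta u-\tau e_1$. The part of degree two then shows that $\tau\theta(e_2-e_1^2)$ is a polynomial multiple of $\theta^2$. Since $e_2\ne e_1^2$, we get $\tau\theta\in\C\theta^2$, and (S) gives $\tau\in\C\theta$. After subtracting a trivial solution, we may assume that $\tau=0$. The part of degree $i+1\le n$ is now the hypothesis of Eq.~\eqref{eq:implication} with $u_a=w_a$. Hence $\sum_a(w_a+u)z_a^{n-1}=0$, so $w_a=-u$ for every $a$. As before, $u=0$, and thus $w=v=0$. All solutions are trivial.
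\end{proof}

\subsection{Conclusion of the proof}

Let $m\ge n^2$. Lemma~\ref{lem:few} covers $N<C(m-n)$, and Lemma~\ref{lem:many} covers $N\ge C(m)$. In the remaining case, choose $m_0$ with $m-n\le m_0<m$ and $C(m_0)\le N<C(m_0+1)$. Since $m_0\ge n(n-1)\ge6$, Eq.~\eqref{eq:ratios} gives $N<D(m_0)/m_0$. By Lemma~\ref{lem:many}, the differential in $m_0$ variables is injective at some point. In particular, the forms $\partial e_n/\partial\ell_i$ are linearly independent there.

Regard this point as a point in $m$ variables. In a relation $\sum_i\delta\ell_i\,\partial e_n/\partial\ell_i=0$, the coefficient of each new variable is a linear relation among these forms. So the $\delta\ell_i$ involve only the old variables, and they vanish. Hence $\rho=Nm$.

The statements on $\RH$ follow from Proposition~\ref{prop:reduction}. For the last one, let $n\ge4$, $m\ge20$ and $Nm>D$. Then
\begin{equation}
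P>\frac Dm\ge\frac{(m+1)(m+2)(m+3)}{24}\ge(m+1)^2 .
\end{equation}
Since $\Omega\le q=m+1$, this gives $\Delta=0$. \qed

\section{Proof of Theorem~\ref{thm:threshold}}\label{app:threshold}

The lower bound follows from $\rho\le Nm$. If $m\ge\max\{(n-1)^2,6\}$, then $\lceil D/m\rceil\ge C(m)$, and Lemma~\ref{lem:many} gives $\rho=D$ for $N=\lceil D/m\rceil$.

For the upper bound in Eq.~\eqref{eq:bracket}, let $\mathcal P_j'$ denote the forms of degree $j$ in $x_1,\dots,x_{m-1}$. Take $n$ copies of $x_m$ together with a family $u$ of forms in $\mathcal P_1'$, so that
\begin{equation}
\phi=x_m^n+\sum_{j=1}^n\binom nj\,x_m^{n-j}e_j(u).
\end{equation}
The image of $d\phi$ contains $\phi$, by homogeneity. It therefore suffices that $u\mapsto(e_1,\dots,e_n)$ have a surjective differential. By Newton's identities, we may consider $(p_1,\dots,p_n)$ instead.

For each $j\le n$, choose $s_j$ forms at which the differential of $p_j$ is onto $\mathcal P_j'$. We can take $s_1=1$ and $s_2=m-1$. For $j\ge3$, Eq.~\eqref{eq:AH} allows $s_j\le\dim\mathcal P_j'/(m-1)+2$. In the $j$th family, select $\dim\mathcal P_j'$ directions on which $dp_j$ is bijective. Multiply the $j$th family by $\lambda^j$, and let $u$ be the union of the families.

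On the selected directions, the differential of $(p_1,\dots,p_n)$ is a square matrix with blocks $\lambda^{j(i-1)}B_{ij}$, where each $B_{jj}$ is invertible. By the rearrangement inequality, the highest power of $\lambda$ in its determinant comes exactly from the block-diagonal terms. Its coefficient is $\prod_j\det B_{jj}\ne0$, so the differential is surjective for large $\lambda$. Since $\sum_{j\le n}\dim\mathcal P_j'\le D$, we have used at most $D/(m-1)+m+3n$ forms. \qed

\section{Proof of Theorem~\ref{thm:patterns}}\label{app:patterns}

By Proposition~\ref{prop:reduction}, it suffices to prove $\rho=\rho_0$ in cases (a) and (b), and $\rho=D$ in case (c).

\subsection{Case (a)}

Take $L_i=x_i+\sum_jH_{ij}y_j$ for $i\le N$, so that $\phi$ is multilinear in $x_1,\dots,x_N$. Let $\mathcal V_1$ consist of the variations of the entries $A_{it}$ with $t\ne i$. Let $\mathcal V_2$ consist of the variations of the $A_{ii}$ and of $H$. The space $d\phi(\mathcal V_2)$ contains only multilinear polynomials in $x_1,\dots,x_N$. We claim that, for generic $H$:
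\begin{itemize}
\item[(i)] $d\phi$ is injective on $\mathcal V_1$ modulo such polynomials;
\item[(ii)] $d\phi$ has rank at least $(N-1)\kappa+1$ on $\mathcal V_2$.
\end{itemize}
Together these give $\rho\ge N(m-1)+(N-1)\kappa+1=\rho_0$. Both conditions are Zariski open in $H$, so we may check them at different points.

For (i), let all entries of $H$ equal one, so that $\phi\propto e_n(x_1,\dots,x_N)$. Suppose that $\sum_{t\ne i}c_{it}\,x_t\,\partial\phi/\partial x_i$ is multilinear in $x_1,\dots,x_N$. For $t\le N$, the coefficient of $x_t^2$ shows that every sum of $r+1$ of the $N-1$ numbers $c_{it}$ vanishes. For $t>N$, the coefficient of $x_t$ gives the same statement for the $N$ numbers $c_{it}$. Since $n\ge3$, we have $r+1<N-1$, and (S) gives $c=0$.

For (ii), use the point~\eqref{eq:ref}, with the $z_a$ equal to $x_{n+1},\dots,x_N$ and generic $H_{sj}$. Modulo row rescalings, a variation in $\mathcal V_2$ has $\alpha=v=0$ and $w_a=\lambda_az_a$. With $\sigma_j=\sum_{a\in\mathcal B_j}z_a$, the leading terms are
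\begin{equation}
\xi_a=\theta_j-\tfrac12\theta_j^2(\sigma_j+z_a)+\dots\quad(a\in\mathcal B_j),\qquad \chi_j=\sigma_j+\dots
\end{equation}
Put $\tilde\tau_j=\tau_j+\sum_{a\notin\mathcal B_j}M_{aj}\theta_{j(a)}$. The part of degree one of Eq.~\eqref{eq:B} gives $\lambda_a\theta_j+\tilde\tau_j=0$ for $a\in\mathcal B_j$. Thus $\lambda_a$ is constant on each group. After subtracting a trivial solution, $\lambda=\tilde\tau=0$.

For $a\in\mathcal B_i$ and $b\in\mathcal B_j$ with $i\ne j$, the coefficient of $z_az_b$ in Eq.~\eqref{eq:B} now gives
\begin{equation}
\theta_i^2\Big(M_{aj}+\sum_{a'\in\mathcal B_i}M_{a'j}\Big)+\theta_j^2\Big(M_{bi}+\sum_{b'\in\mathcal B_j}M_{b'i}\Big)=0 .
\end{equation}
For $n\ge3$, the squares $\theta_i^2$ and $\theta_j^2$ are generically independent, as the example $\theta_i=\eta_1+\eta_2$, $\theta_j=\eta_1+\eta_3$ shows. Both brackets therefore vanish. Summing the first over $a\in\mathcal B_i$ gives $\sum_{a'}M_{a'j}=0$, so $M=0$ and $\tau=0$. The preimage of $\C\phi$ in $\mathcal V_2$ is thus $\mathcal G$, and the rank is at least $N(\kappa+1)-P+1=(N-1)\kappa+1$.

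\subsection{Case (b)}

Each group has one element, so we identify $j$ with $a\in\{1,\dots,r\}$. Then
\begin{equation}
\xi_a=\frac{\theta_a}{1+\theta_az_a},\qquad\chi_a=\frac{z_a}{1+\theta_az_a}.
\end{equation}
Note that $d\ge2$ and $2d+1\le n$. Split $Z=Z'\oplus Z''$ into two sets of at least $\mu$ variables each. Powers of linear forms span the forms of degree $d$. By Eq.~\eqref{eq:range}, we can therefore choose $z_a'\in Z'$ and $z_a''\in Z''$ so that each of the families $(z_a'^{\,d})$ and $(z_a''^{\,d})$ is linearly independent. Set
\begin{equation}
z_a=\epsilon^az_a'+\epsilon^{-a}z_a''
\end{equation}
with $\epsilon\neq0$ small. The $z_a^d$ are then linearly independent too.

We take the $H_{sa}$ generic. They are then nonzero, and for $a\ne b$ the products $\theta_a^i\theta_b^{2d-i}$, $0\le i\le2d$, are linearly independent. To see that this holds generically, take $\theta_a=\sum_{s\le2d+1}s\,\eta_s$ and $\theta_b=\sum_{s\le2d+1}\eta_s$. The coefficients of $(\lambda\theta_a+\theta_b)^{2d}$ are proportional to $\prod_{s'\ne s}(1+\lambda s')$, and these span all polynomials in $\lambda$ of degree at most $2d$.

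\emph{The coefficients $\alpha$.} The part of degree $d$ of Eq.~\eqref{eq:A} is $\sum_a\alpha_{at}\theta_a^{d+1}z_a^d\equiv0$. Since $d+1<n$, we have $\theta_a^{d+1}\not\equiv0\pmod{\eta_t}$. Thus $\alpha_{at}=0$, and then $\alpha_{st}=0$.

\emph{The coefficients $M$.} Consider the part of Eq.~\eqref{eq:B} of bidegree $(d,d)$ in $(Z',Z'')$. The part of degree $2d$ of $\xi_a\chi_b$ is
\begin{equation}
-\sum_{i=0}^{2d-1}\theta_a^{i+1}\theta_b^{2d-i-1}z_a^iz_b^{2d-i}.
\end{equation}
A term of bidegree $(d,d)$ with $i'$ factors $z_a'$ and $i''$ factors $z_a''$ carries the power $\epsilon^{(a-b)(i'-i'')}$, where $0\le i',i''\le d$. For $a<b$ and $\epsilon\to0$, the parts of bidegree $(d,d)$ therefore satisfy
\begin{equation}\label{eq:limits}
\epsilon^{d(b-a)}\xi_a\chi_b\to-\theta_a^{d+1}\theta_b^{d-1}z_a'^{\,d}z_b''^{\,d},\qquad
\epsilon^{d(b-a)}\xi_b\chi_a\to-\theta_a^{d-1}\theta_b^{d+1}z_a'^{\,d}z_b''^{\,d}.
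\end{equation}

Choose linear functionals with $F_a'(z_c'^{\,d})=\delta_{ac}$ and $F_b''(z_c''^{\,d})=\delta_{bc}$, and apply $F_a'\otimes F_b''$ for $a<b$. The term $\tau_c\chi_c$ is a multiple of $z_c'^{\,d}z_c''^{\,d}$ in this bidegree, and it is annihilated. The term $w_c\xi_c$ lies in
\begin{equation}
\theta_c^{2d}\big(Z'z_c'^{\,d-1}z_c''^{\,d}+z_c'^{\,d}Z''z_c''^{\,d-1}\big),
\end{equation}
so it survives only for $c\in\{a,b\}$. Working modulo the span of $\theta_a^{2d}$ and $\theta_b^{2d}$, for each pair $a<b$, we obtain a linear system for $M$ alone. In the unknowns $\tilde M_{ab}=\epsilon^{-d|a-b|}M_{ab}$, Eq.~\eqref{eq:limits} shows that this system tends to
\begin{equation}
\tilde M_{ab}\,\theta_a^{d+1}\theta_b^{d-1}+\tilde M_{ba}\,\theta_a^{d-1}\theta_b^{d+1}\in\operatorname{span}(\theta_a^{2d},\theta_b^{2d}),\qquad a<b .
\end{equation}
The exponents $0$, $d-1$, $d+1$ and $2d$ are distinct, so the limiting system has only the zero solution. The same is true for small $\epsilon$, and $M=0$.

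\emph{The remaining coefficients.} The part of degree $2d+1$ of Eq.~\eqref{eq:B} now reads
\begin{equation}\label{eq:top}
\sum_az_a^{2d}\big(\theta_a^{2d+1}w_a+\theta_a^{2d}\tau_az_a\big)=0 .
\end{equation}
We claim that the spaces $z_a^{2d}Z$ are in direct sum. A relation $\sum_cz_c^{2d}u_c=0$ means that $\sum_c\partial_{u_c}Q(z_c)=0$ for every homogeneous polynomial function $Q$ of degree $2d+1$ on $Z$. Since the $z_c^d$ are independent, there is a form $F$ of degree $d$ on $Z$ with $F(z_c)=\delta_{ac}$. Taking for $Q$ the product of $F^2$ with an arbitrary linear function gives $u_a=-2\,\partial_{u_a}F(z_a)\,z_a$. So $u_a=\gamma z_a$, and Euler's identity gives $\gamma=-2d\gamma$. Hence $u_a=0$, as claimed.

Each bracket in Eq.~\eqref{eq:top} therefore vanishes. As $\theta_a^{2d+1}\ne0$, we get $w_a\in\C z_a$. After subtracting a trivial solution, $w=0$. The part of degree $d$ of Eq.~\eqref{eq:B} then gives $\tau_a\theta_a^{d-1}=0$, so $\tau_a=0$ by (S). Finally $v=0$, and all solutions are trivial.

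\subsection{Case (c)}

If all columns of $H$ are equal, Eq.~\eqref{eq:phi} is a multinomial coefficient times the single-detector state with the same $N$. This is the fan-out argument used in Ref.~\cite{Singh2026}. The image for any pattern thus contains the single-detector image, which is dense by Lemma~\ref{lem:many} because $N\ge D/m\ge C(m)$. Hence $\rho=D$. \qed

\section{Details on global reachability}\label{app:global}

Multiplying $U'$ by a phase changes the global phase of the output. We may therefore discuss reachability in the projective space $\mathbb P(\mathcal P_n)$.

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Proposition~\ref{prop:reduction} gives $\rho=D$. By Chevalley's theorem, the image of $V\mapsto\phi_V$ contains a nonempty Zariski-open subset of $\mathcal P_n$. Given $V$ with $\phi_V\ne0$, divide it by its largest singular value, which only rescales $\phi_V$. Then $\mathbb I-VV^\dagger$ is positive semidefinite of rank at most $N-1$. For $\Omega\le1$ we have $N-1\le m'-q$, so Eq.~\eqref{eq:embed} holds.
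\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cost}]
The choice $m'=N+m$ gives $\Omega=1$ and $\Delta=0$. The first claim follows from Proposition~\ref{prop:reduction} and Theorems~\ref{thm:threshold} and~\ref{thm:positive}. With fewer photons, $\rho<D$, and the reachable states lie in a proper algebraic subset.

The last claim uses a doubling argument in the spirit of Ref.~\cite{BT2015}. Take the $\lceil D/m\rceil$ forms $\ell_i$ from the proof of Lemma~\ref{lem:many}, and adjoin the forms $\zeta\ell_i$, where $\zeta^n=-1$. The enlarged family has $p_1=\dots=p_{n-2}=p_n=0$, so $e_n=0$ by Newton's identities. By Eq.~\eqref{eq:partial}, the differential at this point is surjective. The image of the map~\eqref{eq:esp} thus contains a neighborhood of zero, and by homogeneity it is all of $\mathcal P_n$. Each corresponding $V$ is embedded in a unitary as above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
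Assume that $\rho_0<D+\binom\nu2$. Let $I$ be an ordered list of $\nu$ rows, and let $J=\{j_1>\dots>j_\nu\}$ be a set of data columns. When the submatrix $A[I,J]$ is invertible, its first $t$ rows, for $t=1,\dots,\nu$, span a complete flag $F_{I,J}(V)$ in $\C^J$. Let
\begin{equation}
\mathcal Y_{I,J}\subset\mathbb P(\mathcal P_n)\times\operatorname{Fl}(\C^J)
\end{equation}
be the Zariski closure of the set of pairs $([\phi_V],F_{I,J}(V))$, over all complex $V$ for which the pair is defined. The $P$ rescalings leave the pair unchanged, so $\dim\mathcal Y_{I,J}\le Nq-P=\rho_0-1$.

Linear changes of the variables $x_j$, $j\in J$, preserve $\mathcal Y_{I,J}$. They act transitively on the flag variety, which has dimension $\binom\nu2$. The fiber of $\mathcal Y_{I,J}$ over any flag therefore has dimension at most $\rho_0-1-\binom\nu2<D-1$. Consider the fiber over the coordinate flag $F_J^0$, whose $t$th subspace is spanned by the axes $j_1,\dots,j_t$. It is a proper closed subset of $\mathbb P(\mathcal P_n)$. Choose $Q\in\mathcal P_n$ with a nonzero coefficient of $x_1^n$ and with $[Q]$ outside these finitely many fibers. Put
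\begin{equation}
Q_\epsilon(x)=Q(g_\epsilon x),\qquad g_\epsilon=\operatorname{diag}(\epsilon,\epsilon^2,\dots,\epsilon^m).
\end{equation}
We claim that $[Q_\epsilon]$ lies outside the closure of the reachable set for all small $\epsilon>0$. Since $[Q_\epsilon]\to[x_1^n]$, this proves the theorem.

Suppose not. Then, along some sequence $\epsilon\to0$, there are blocks $(A_\epsilon|H_\epsilon)$ of unitaries whose heralded states approximate $[Q_\epsilon]$ as closely as we wish. We choose them so that the matrices $\tilde V_\epsilon=(A_\epsilon g_\epsilon^{-1}|H_\epsilon)$ satisfy $[\phi_{\tilde V_\epsilon}]\to[Q]$.

The data columns of a unitary are orthonormal. Thus $A_\epsilon^\dagger A_\epsilon=\mathbb I-B_\epsilon^\dagger B_\epsilon$, where $B_\epsilon$ has one row for each of the $m'-N$ vacuum inputs. So $A_\epsilon$ is a contraction with at least $\nu$ singular values equal to one. After passing to a subsequence, $A_\epsilon$ converges to a matrix $A_0$ of rank at least $\nu$.

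Choose an invertible submatrix $A_0[I,J]$. By Gaussian elimination with row pivoting, we can order $I$ so that the minor on the first $t$ rows and the columns $j_1,\dots,j_t$ is nonzero for every $t$. Passing from $A_\epsilon$ to $A_\epsilon g_\epsilon^{-1}$ multiplies a minor with column set $K$ by $\epsilon^{-\sum_{j\in K}j}$. Among the minors on the first $t$ rows with $K\subset J$, the one with $K=\{j_1,\dots,j_t\}$ therefore dominates all the others as $\epsilon\to0$. These minors are the Pl\"ucker coordinates of the flag, so $F_{I,J}(\tilde V_\epsilon)\to F_J^0$. Since $\mathcal Y_{I,J}$ is closed, it contains $([Q],F_J^0)$. This contradicts the choice of $Q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:counter}]
Here $\nu=\lceil\sqrt{2m}\,\rceil+1$ and $\Omega=\nu+1$. For $m\ge24$,
\begin{equation}
\Omega^2\le(\sqrt{2m}+3)^2\le\frac{(m+1)(m+2)}6\le\frac Dm<P,
\end{equation}
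so $\Delta=0$. Theorem~\ref{thm:threshold} and Proposition~\ref{prop:reduction}(b) give $\RH=2D-1$. On the other hand, $\rho_0=Nm<D+m\le D+\binom\nu2$, so Theorem~\ref{thm:obstruction} excludes density.
\end{proof}

\end{document}
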